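# Duality for the topology of $\pi_p$-compact convergence

Claude

*Autonomous unpublished manuscript*

## § 0. Notations

This note gives an elementary proof of the main result of Reinov's paper [5] (Proposition 1.1 and Corollary 1.3 there). That result says that the functionals on absolutely $p$-summing operators which are continuous for $\pi_p$-compact convergence are exactly those given by $p'$-nuclear tensors. We argue directly from the definitions, using Hölder's inequality, the Hahn–Banach theorem and elementary properties of compact sets.

Throughout, $X$ and $Y$ are arbitrary Banach spaces, real or complex, and $B_Y$ is the closed unit ball of $Y$. We fix $p\in[1,\infty]$ and write $1/p+1/p'=1$. Every argument applies as written to $p=1$ and $p=\infty$.

A *tuple* is a finite family $y=(y_i)_{i\in I}$ of vectors or scalars, and $\|y\|_p$ is the $\ell_p$-norm of $(\|y_i\|)_{i\in I}$. Operators act on tuples termwise. For a tuple in $Y$ put
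$$
[y]=\Big\{\sum_i a_iy_i:\ \|a\|_{p'}\le 1\Big\},\qquad w(y)=\max_{v\in[y]}\|v\|.
$$
The set $[y]$ is the hull used in [7]. Since $\|fy\|_p=\max_{[y]}|f|$ for $f\in Y^*$, the number $w(y)$ is the usual weak $\ell_p$-norm of $y$. The space $\Pi_p(Y,X)$ consists of the operators $U:Y\to X$ for which
$$
\pi_p(U)=\sup\{\|Uy\|_p:\ w(y)\le1\}<\infty .
$$

A *disc* is a nonempty compact absolutely convex set $K\subset Y$. Its linear span, normed so that $K$ is the unit ball, is denoted by $Y_K$, and $\Phi_K:Y_K\to Y$ is the inclusion. By definition,
$$
\pi_p(U\Phi_K)=\sup\{\|Uy\|_p:\ [y]\subset K\}. \tag{1}
$$
In particular,
$$
\pi_p(U\Phi_K)\le\varepsilon\,\pi_p(U)\quad\text{if } K\subset\varepsilon B_Y. \tag{2}
$$

For tuples $\xi$ in $X^*$ and $y$ in $Y$ with a common index set, write $\xi\otimes y=\sum_i\xi_i\otimes y_i$. The space $X^*\widehat\otimes_{p'}Y$ is the completion of $X^*\otimes Y$ in the $p'$-nuclear (Chevet–Saphar) norm
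$$
\|z\|=\inf\{\|\xi\|_{p'}\,w(y):\ z=\xi\otimes y\}.
$$
For $U\in\Pi_p(Y,X)$ and $z=\xi\otimes y$ we have $\operatorname{trace}U\circ z=\sum_i\langle\xi_i,Uy_i\rangle$. Hölder's inequality gives
$$
|\operatorname{trace}U\circ z|\le\|\xi\|_{p'}\|Uy\|_p\le\pi_p(U)\,\|\xi\|_{p'}\,w(y), \tag{3}
$$
so this trace extends by continuity to all $z\in X^*\widehat\otimes_{p'}Y$.

## § 1. Functionals on spaces of absolutely $p$-summing operators

In this section we find the dual of $\Pi_p(Y,X)$ for the *topology $\tau_p$ of $\pi_p$-compact convergence*. This topology is generated by the directed family of seminorms $U\mapsto\pi_p(U\Phi_K)$, where $K$ runs through the discs of $Y$. Reinov [5] introduced it to answer a question of Saphar. As pointed out in [6], it coincides with the topology $\lambda_p$ of Sinha and Karn [8].

**1.1. Proposition** (Reinov). *Let $R$ be any linear subspace of $\Pi_p(Y,X)$. A linear functional $\varphi$ on $R$ is $\tau_p$-continuous if and only if*
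$$
\varphi(U)=\operatorname{trace}U\circ z,\qquad U\in R, \tag{$*$}
$$
*for some $z\in X^*\widehat\otimes_{p'}Y$, which can be taken in the form $z=\sum_{n=1}^\infty x'_n\otimes y_n$. Hence $(*)$ identifies the vector space $(R,\tau_p)'$ with the quotient of $X^*\widehat\otimes_{p'}Y$ by the annihilator of $R$.*

The assumption $R\supset Y^*\otimes X$ of [5] will not be needed.

For $p<\infty$, the only earlier proof known to me is that of [5], which is repeated in [6]. It embeds $X$ in a space $C(S)$ and combines a limiting argument for traces with five facts from the theory of operator ideals:

- $U\Phi_K$ is quasi-$p$-nuclear;
- quasi-$p$-nuclear operators into $C(S)$ are $\pi_p$-limits of finite rank operators;
- functionals on these operators are represented by $p'$-integral operators;
- a strictly $p'$-integral operator followed by a compact one is $p'$-nuclear;
- $p'$-nuclear operators on $C(S)$ can be identified with tensors.

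We use none of these facts, nor Pietsch's factorization theorem, measures or biduals. We follow instead Grothendieck's proof for $p=\infty$ ([1]; see [3], Propositions 1.e.2 and 1.e.3), in which successive finite nets replace a compact set by a null sequence and the Hahn–Banach theorem is then applied in a $c_0$-sum. What has to be added for general $p$ is a substitute for the finite net, and this is Lemma 1.2.

The devices in its proof are familiar from other settings. Grouping coordinates by direction is used in the proof of the uniform approximation property of $L_p$ [4]. Splitting of atoms is used to compute $p$-summing norms with few vectors [2]. We match two tuples block by block by the product coupling of probability theory. No result of these papers is assumed.

*Proof of Proposition 1.1.* Let $\varphi$ be $\tau_p$-continuous. Then $|\varphi|$ is dominated by a multiple of one of the defining seminorms. Dilating the corresponding disc, we obtain a disc $K$ such that
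$$
|\varphi(U)|\le\pi_p(U\Phi_K),\qquad U\in R. \tag{4}
$$
We estimate the right-hand side by means of the following lemma.

**1.2. Lemma.** *Let $K\subset Y$ be a disc, $\varepsilon>0$ and $L=2K\cap\varepsilon B_Y$. There is a finite set $F$ of tuples $u$ with $[u]\subset K$ such that*
$$
\pi_p(U\Phi_K)\le\max_{u\in F}\|Uu\|_p+\pi_p(U\Phi_L),\qquad U\in\Pi_p(Y,X).
$$

*Proof of the lemma.* The compact set $\{v\in2K:\|v\|\ge\varepsilon\}$ is covered by finitely many open sets $\{|f_l|>1\}$, where $f_1,\dots,f_d\in Y^*$. Thus the operator $A=(f_1,\dots,f_d):Y\to\ell_\infty^d$ satisfies
$$
v\in2K,\quad\|Av\|\le1\quad\Longrightarrow\quad v\in L. \tag{5}
$$
Put $M=\sum_l\max_K|f_l|$, so that $\|Ay\|_p\le M$ whenever $[y]\subset K$. Let $\delta=1/(2M+1)$, and take a $\delta$-net $e_1,\dots,e_N$ in the unit sphere of $\ell_\infty^d$.

For each tuple $y$ with $[y]\subset K$, fix a partition of its index set into blocks $I_1,\dots,I_N$ such that $Ay_i/\|Ay_i\|$ is within $\delta$ of $e_k$ whenever $i\in I_k$ and $Ay_i\ne0$. Appending zero terms changes neither $[y]$ nor $\|Uy\|_p$, so we may assume that no block is empty. Write
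$$
\|Ay_i\|=\alpha_ks_i\quad(i\in I_k),\qquad\text{where }\ \alpha_k,s_i\ge0\ \text{ and }\ \|(s_i)_{i\in I_k}\|_p=1 .
$$
(If $Ay$ vanishes on $I_k$, then $\alpha_k=0$ and any nonnegative unit vector $(s_i)_{i\in I_k}$ will do.) Then
$$
\|Ay_i-\alpha_ks_ie_k\|\le\delta\alpha_ks_i\quad(i\in I_k),\qquad\|\alpha\|_p=\|Ay\|_p\le M. \tag{6}
$$
The vectors $\alpha=\alpha(y)$ form a bounded subset of $\mathbb R^N$. Choose a finite set $F$ of our tuples such that $\{\alpha(u):u\in F\}$ is a $\delta$-net of this subset for the norm $\|\cdot\|_p$.

Now let $[y]\subset K$. Take $u\in F$ such that $\beta=\alpha(u)$ satisfies $\|\alpha-\beta\|_p\le\delta$. Denote the blocks and weights of $u$ by $J_k$ and $t_j$. On the common index set $\bigcup_kI_k\times J_k$ define
$$
\tilde y=(t_jy_i),\qquad\tilde u=(s_iu_j),\qquad r=\tilde y-\tilde u .
$$
Since $\|(t_j)_{j\in J_k}\|_p=1$, we have $\|U\tilde y\|_p=\|Uy\|_p$ for every $U$. Also $[\tilde y]\subset[y]$, because the coefficient of $y_i$ in $\sum a_{ij}t_jy_i$ has modulus at most $\|(a_{ij})_j\|_{p'}$. The same two statements hold for $\tilde u$ and $u$. Consequently $[r]\subset K-K=2K$.

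By (6), applied to $y$ and to $u$,
$$
\|Ar_{ij}\|\le\big(\delta\alpha_k+|\alpha_k-\beta_k|+\delta\beta_k\big)\,s_it_j,\qquad(i,j)\in I_k\times J_k .
$$
On each block the tuple $(s_it_j)$ has $\ell_p$-norm one, so
$$
\|Ar\|_p\le\delta M+\delta+\delta M=1 .
$$
Hölder's inequality now gives $\|Av\|\le1$ for all $v\in[r]$, and hence $[r]\subset L$ by (5). Therefore, by (1),
$$
\|Uy\|_p=\|U\tilde y\|_p\le\|U\tilde u\|_p+\|Ur\|_p\le\|Uu\|_p+\pi_p(U\Phi_L).
$$
Taking the supremum over $y$ proves the lemma. $\blacksquare$

We return to the proposition. Put $K_0=K$ and $K_n=2K_{n-1}\cap4^{-n}B_Y$ for $n\ge1$. The lemma gives finite sets $F_n$ of tuples $u$ with $[u]\subset K_n$ such that
$$
\pi_p(U\Phi_{K_n})\le\max_{u\in F_n}\|Uu\|_p+\pi_p(U\Phi_{K_{n+1}}),\qquad n\ge0 .
$$
Arrange the tuples $2^{n+1}u$, for $u\in F_n$ and $n\ge0$, in a sequence $y^1,y^2,\dots$. Each $F_n$ is finite, and $w(u)\le4^{-n}$ on $F_n$ for $n\ge1$. Hence $w(y^m)\to0$. By (2), $\pi_p(U\Phi_{K_n})\to0$, so adding the inequalities gives
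$$
\pi_p(U\Phi_K)\le\sum_{n\ge0}\max_{u\in F_n}\|Uu\|_p\le\sup_m\|Uy^m\|_p,\qquad U\in\Pi_p(Y,X). \tag{7}
$$

Let $E_m$ be the space of tuples in $X$ indexed like $y^m$, with the norm $\|\cdot\|_p$. Its dual is the space of such tuples in $X^*$, with the norm $\|\cdot\|_{p'}$. Let $E$ be the $c_0$-sum of the $E_m$, so that $E^*$ is the $\ell_1$-sum of their duals.

For $U\in R$ the sequence $(Uy^m)_m$ lies in $E$, since $\|Uy^m\|_p\le\pi_p(U)w(y^m)$. By (4) and (7), the rule $(Uy^m)_m\mapsto\varphi(U)$ is a well-defined linear functional of norm at most one on a subspace of $E$. Extending it by the Hahn–Banach theorem, we obtain tuples $\xi^m$ in $X^*$ with
$$
\sum_m\|\xi^m\|_{p'}\le1,\qquad\varphi(U)=\sum_m\sum_i\langle\xi^m_i,Uy^m_i\rangle\quad(U\in R).
$$
The series $z=\sum_m\xi^m\otimes y^m$ converges absolutely in $X^*\widehat\otimes_{p'}Y$, and its sum satisfies $(*)$. Any partial sum within the $m$-th term has norm at most $\|\xi^m\|_{p'}w(y^m)$, which tends to zero. So we may write out these terms one after another, obtaining $z=\sum_nx'_n\otimes y_n$.

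Conversely, let $z\in X^*\widehat\otimes_{p'}Y$. By the definition of the completion, $z=\sum_{m\ge1}\xi^m\otimes y^m$ for some tuples with $\|\xi^m\|_{p'}w(y^m)\le C4^{-m}$, where $C$ is a constant. After rescaling we may assume that $\|\xi^m\|_{p'}\le C2^{-m}$ and $w(y^m)\le2^{-m}$. The compact sets $[y^m]$ contain $0$ and shrink to it, so their union is compact. Its closed absolutely convex hull $K$ is therefore a disc. By (1),
$$
\sup_m\|Uy^m\|_p\le\pi_p(U\Phi_K). \tag{8}
$$
Now (3) gives $|\operatorname{trace}U\circ z|\le C\,\pi_p(U\Phi_K)$, so the functional $(*)$ is $\tau_p$-continuous. $\blacksquare$

**1.3. Corollary** (Reinov). *The topologies $\tau_p$ and $\sigma=\sigma(R,X^*\widehat\otimes_{p'}Y)$ have the same continuous linear functionals on $R$. In particular, every convex subset of $\Pi_p(Y,X)$ has the same closure in $\tau_p$ as in the weak-star topology $\sigma$.*

*Proof.* The $\sigma$-continuous functionals are precisely those of the form $(*)$. By the Hahn–Banach separation theorem, locally convex topologies with the same dual have the same closed convex sets. $\blacksquare$

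## § 2. Description of the topology $\tau_p$

The estimates of § 1 describe the topology itself, as well as its dual.

**2.1. Corollary.** *The topology $\tau_p$ is generated by the seminorms $U\mapsto\sup_m\|Uy^m\|_p$, where $(y^m)$ runs through the sequences of tuples in $Y$ with $w(y^m)\to0$.*

*Proof.* Inequality (7) was obtained for an arbitrary disc $K$, and the proof of (8) used only that $w(y^m)\to0$. $\blacksquare$

The next statement contains Corollary 1.6 of [5], which is deduced there by duality.

**2.2. Corollary.** *On $\pi_p$-bounded subsets of $\Pi_p(Y,X)$, the topology $\tau_p$ coincides with the topologies of pointwise and of compact convergence.*

*Proof.* By (1), $\sup_{v\in K}\|Uv\|\le\pi_p(U\Phi_K)$. So $\tau_p$-convergence implies compact convergence, and hence pointwise convergence.

Suppose that $U_\gamma\to U$ pointwise and $\pi_p(U_\gamma-U)\le C$. The set $F$ in Lemma 1.2 involves only finitely many vectors. That lemma and (2) therefore give
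$$
\limsup_\gamma\pi_p\big((U_\gamma-U)\Phi_K\big)\le C\varepsilon
$$
for every disc $K$ and every $\varepsilon>0$. Thus $U_\gamma\to U$ in $\tau_p$. $\blacksquare$
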